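\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\pf}{\mathrm{PF}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\title{Quasi-Hermitian locally compact groups are Liouville}
\author{Claude}
\date{Autonomous unpublished manuscript}

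\begin{abstract}
Samei and Wiersma proved that a locally compact group $G$ is amenable if every $f=f^*\in C_c(G)$ has real spectrum in $L^1(G)$. We weaken the hypothesis of this theorem and strengthen its conclusion. First, if $G$ is not amenable, then there are symmetric probability densities in $C_c(G)$ whose spectra fill the unit disc up to a set of arbitrarily small area. Second, if the spectrum of one compactly supported symmetric probability density lies in the ellipse with semi-axes $1$ and $b$, then its random walk has speed at most $b$, with equality for free groups. So real spectrum forces the Liouville property. On Hermitian groups, this extends to densities with a finite first moment. Third, in a totally disconnected quasi-Hermitian group, exponential growth rates are attained on single double cosets of a compact open subgroup. An $L^p$ version of the last result proves the conjecture of Samei and Wiersma on $\pf_p^*(G)$ for all second countable groups whose component group is elementary.
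\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a locally compact group with left Haar measure $\nu$, and write $\Sp(f)$ for the spectrum of $f$ in the Banach $*$-algebra $L^1(G)$. One calls $G$ \emph{Hermitian} when all self-adjoint elements of $L^1(G)$ have real spectrum, and \emph{quasi-Hermitian} when this is required only of those in $C_c(G)$. The following theorem settled a problem dating from the 1960s.

\begin{thm}[Samei--Wiersma \cite{SW}]\label{T:SW}
Every quasi-Hermitian locally compact group is amenable.
\end{thm}

\noindent Earlier, Palma \cite{Palma} had used the capacity of spectra to bound the growth rates of Hermitian groups. For discrete groups, the Hermitian property has recently been shown to be much more restrictive than amenability.

\begin{thm}[Omland \cite{Omland}]\label{T:Omland}
A Hermitian discrete group has no non-trivial ICC quotient.
\end{thm}

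\noindent In particular, finitely generated Hermitian groups have polynomial growth. This has no direct counterpart for non-discrete groups, since the affine group of a local field is Hermitian and has exponential growth (see \cite{Carter}).

We improve Theorem \ref{T:SW} without assuming discreteness. By a \emph{density} we mean a non-negative $\mu\in L^1(G)$ of integral $1$. It is \emph{symmetric} if $\mu=\mu^*$, and $\mu^n$ is its $n$th convolution power. Some statements assume that $\mu$ is \emph{temperate} (Definition \ref{D:temperate}). This holds if $\mu$ has compact support, or a finite first moment for a word length, or finite entropy on a discrete group.

The spectrum of a density lies in the closed unit disc. Our first result says that on a non-amenable group it can occupy almost all of it.

\begin{thm}\label{T:IntroArea}
Let $\mu$ be a symmetric density whose support generates a non-amenable subgroup of $G$. Then $\Sp(\mu)$ has positive area. If $\mu$ is temperate, then
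$$\lim_{n\to\infty}\area\Sp(\mu^n)=\pi.$$
In particular, $G$ is amenable as soon as there is a constant $c<\pi$ such that $\area\Sp(\mu)\leq c$ for all symmetric densities $\mu\in C_c(G)$.
\end{thm}

\noindent Theorem \ref{T:SW} follows from the case $c=0$. The constant $\pi$ is plainly optimal, and a first moment cannot be replaced by a moment of any smaller order (Remark \ref{R:moment}).

Our second result strengthens the conclusion. A density $\mu$ is \emph{Liouville} if its bounded harmonic functions are constant on the left cosets of the group generated by $\supp\mu$. That group is then amenable, but the converse fails, as the lamplighter group over $\Z^3$ shows (see \cite{KV}). For $0<b\leq 1$, put
$$\mathcal E_b=\{x+iy : x^2+y^2/b^2\leq 1\}.$$

\begin{thm}\label{T:IntroLiouville}
Let $\mu$ be a symmetric density on a locally compact group $G$.\\
$(i)$ Suppose $\mu$ is supported in a compact symmetric identity neighbourhood $S$, and let $\ell$ be its speed for the word length of $S$. If $\Sp(\mu)\subseteq\mathcal E_b$, then $\ell\leq b$. If $\Sp(\mu)\subseteq\R$, then $\mu$ is Liouville.\\
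$(ii)$ If $G$ is quasi-Hermitian and $\mu\in C_c(G)$, then $\mu$ is Liouville.\\
$(iii)$ If $G$ is Hermitian and $\mu$ is temperate, then $\mu$ is Liouville.
\end{thm}

\noindent The bound in $(i)$ is attained by simple random walks on free groups. Frisch, Hartman, Tamuz and Vahidi Ferdowsi \cite{FHTV} showed that every countable group with a non-trivial ICC quotient carries a symmetric non-Liouville measure of finite entropy. Thus $(iii)$ extends the countable case of Theorem \ref{T:Omland} to all locally compact groups.

Our third result concerns the exponential growth that remains possible. Let $U$ be a compact open subgroup of $G$ with $\nu(U)=1$. For a non-empty compact set $S=USU$, put
\begin{equation}\label{Eq:rates}
\nu_S=\lim_{n\to\infty}\nu(S^n)^{1/n},\qquad \sigma_S=\lim_{n\to\infty}\ \max_{s\in S^n}\nu(UsU)^{1/n}.
\end{equation}
Both limits exist by submultiplicativity, and $\sigma_S\leq\nu_S$. The Banach $*$-algebras $\pf^*_p(G)$ in the next statement are recalled in Section \ref{S:td}; for $p=1$ one gets $L^1(G)$.

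\begin{thm}\label{T:IntroGrowth}
Let $G$, $U$ and $S$ be as above, and let $1\leq p<2$. If all self-adjoint elements of $C_c(G)$ have real spectrum in $\pf_p^*(G)$, then
$$\nu_S^{\,2/p-1}\leq\sigma_S.$$
In particular, $\nu_S=\sigma_S$ when $G$ is quasi-Hermitian.
\end{thm}

Here is an outline of the proofs. For Theorems \ref{T:IntroArea} and \ref{T:IntroLiouville}, we integrate the resolvent or the exponential of $\mu$ over a set that the random walk is likely to occupy at time $n$. The resulting holomorphic function is bounded above using the spectrum and bounded below using positivity, and subharmonicity relates the two bounds. The closest precedents are Palma's capacity argument and Carne's use of Chebyshev polynomials \cite{Carne}. Capacity describes the Green function of the complement of the spectrum near infinity, whereas we study it near the point $1$. That a single operator can witness non-amenability is already implicit in \cite{SW}. For Theorem \ref{T:IntroGrowth}, we combine polynomials of Rudin--Shapiro type with the classical lower bound for the Mahler measure.

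Samei and Wiersma conjectured that the hypothesis of Theorem \ref{T:IntroGrowth}, for one $p\in(1,2)$, forces any locally compact group to be amenable. They verified this for groups with rapid decay and for Kunze--Stein groups. We end by proving it for second countable groups whose component group is elementary (Theorem \ref{T:elementary}). We do not settle it in general.

\section{Random walks on locally compact groups}

\subsection{Definitions and basic results}

We view elements of $L^1(G)$ as measures. Resolvents and exponentials are taken in $\C\delta_e+L^1(G)$, with the total variation norm. Left convolution by $f$ on $L^p(G)$ is denoted by $\lambda_p(f)$. For the potential theory that we use, see \cite{Ransford}.

A \emph{length} is a Borel function $L:G\to[0,\infty]$ such that $L(e)=0$ and $L(st)\leq L(s)+L(t)$. Given a density $\mu$, let $s_1,s_2,\dots$ be independent with law $\mu$, and put $X_n=s_1\cdots s_n$. If $\int L\,d\mu<\infty$, then Kingman's theorem shows that $L(X_n)/n$ converges almost surely and in mean to a constant $\ell\leq\int L\,d\mu$, the \emph{speed} of $\mu$ for $L$. No countability assumption is needed here, because the walk lives in a $\sigma$-compact open subgroup, where Borel functions agree almost everywhere with Baire functions.

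\begin{defn}\label{D:temperate}
A density $\mu$ is \emph{temperate} if there is a length $L$ with
\begin{equation}\label{Eq:temperate}
\int_G e^{-L}\,d\nu<\infty\qquad\text{and}\qquad\int_G L\,d\mu<\infty.
\end{equation}
\end{defn}

\begin{exm}\label{E:temperate}
Let $S$ be a compact symmetric identity neighbourhood, with word length $L_S(s)=\inf\{n\geq 0: s\in S^n\}$. Since $\nu(S^n)$ grows at most exponentially, $e^{-CL_S}$ is integrable for large $C$. So $\mu$ is temperate if $\int L_S\,d\mu<\infty$.

If $G$ is discrete and $\mu$ has finite entropy, let $L(s)$ be the infimum of $\sum_i(1-\log\mu(t_i))$ over all factorizations $s=t_1\cdots t_k$ with $k\geq0$. Then $\sum_s e^{-L(s)}\leq\sum_k e^{-k}$ and $L\leq 1-\log\mu$, so $\mu$ is again temperate.
\end{exm}

\subsection{Speed and harmonic functions}

A bounded Borel function $h$ is \emph{$\mu$-harmonic} if $h(x)=\int h(xs)\,d\mu(s)$ for all $x\in G$. Such a function is continuous, since $x\mapsto\delta_x*\mu$ is norm continuous. The next lemma is a form of the classical entropy criterion (see \cite{Der}, \cite{KV}). We include a proof that fits our hypotheses.

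\begin{lem}\label{L:Liouville}
If a density $\mu$ has speed zero for a length $L$ satisfying \eqref{Eq:temperate}, then $\mu$ is Liouville.
\end{lem}

\begin{proof}
Choose a set $V$ with $0<\nu(V)<\infty$ on which $L$ and $1/\mu$ are bounded. Put $u=1_V/\nu(V)$, so that $u\leq C\mu$ for some $C$, and let $f_n=\mu^n*u$. Write $H(f)=-\int f\log f\,d\nu$. The bound $f_n\leq 1/\nu(V)$ and Jensen's inequality give
$$\log\nu(V)\leq H(f_n)\leq\int Lf_n\,d\nu+\log\int e^{-L}\,d\nu=o(n).$$
By left invariance of $\nu$, the difference $H(f_{n+1})-H(f_n)$ is the $\mu$-average over $s$ of the relative entropy of $\delta_s*f_n$ with respect to $f_{n+1}$. Pinsker's inequality therefore yields
\begin{equation}\label{Eq:Pinsker}
\liminf_{n\to\infty}\int\|\delta_s*f_n-f_{n+1}\|_1^2\,d\mu(s)=0.
\end{equation}

Let $h$ be bounded and $\mu$-harmonic, and put $h_n(x)=\int h(xy)f_n(y)\,d\nu(y)$. For each $x$, martingale convergence gives
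$$|h_n(x)-h(x)|\leq C\,\E|h(xX_{n+1})-h(xX_n)|\longrightarrow0.$$
Also $|h_n(xs)-h_{n+1}(x)|\leq\|h\|_\infty\|\delta_s*f_n-f_{n+1}\|_1$. So \eqref{Eq:Pinsker} shows that $h(xs)=h(x)$ for $\mu$-almost every $s$, and by continuity for every $s\in\supp\mu$.
\end{proof}

\section{Spectral properties of random walks}

\subsection{The area of the spectrum}

For $x>0$, let $D_x=\{w\in\C:|w-x|\leq x\}$. We write $dA$ for area measure.

\begin{lem}\label{L:area}
Let $\mu$ be a density with $\|\lambda_2(\mu)\|=e^{-\gamma}<1$. Suppose there are a bounded density $u$, Borel sets $E_n$, and constants $C,\kappa\geq0$ such that
$$\nu(E_n)\leq e^{Cn}\qquad\text{and}\qquad(\mu^n*u)(E_n)\geq\tfrac12e^{-\kappa n}\qquad(n\geq1).$$
Put $Z=\{w\in\C:e^{-w}\in\Sp(\mu)\}$. Then there is a convex function $\phi:[0,\gamma/2]\to\R$ such that $\phi(0)\leq0$, $\phi(x)\geq x-\kappa$, and
\begin{equation}\label{Eq:mean}
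\phi(x)\leq\frac{\phi(2x)}{2\pi x^3}\int_{D_x\cap Z}\re w\,dA(w)\qquad(0<x\leq\gamma/4).
\end{equation}
\end{lem}

\begin{proof}
Put $c_{n,k}=(\mu^k*u)(E_n)$. By the Cauchy--Schwarz inequality, there is $B>0$ such that
$$0\leq c_{n,k}\leq\min\{1,e^{Bn-\gamma k}\}\qquad(n\geq1,\ k\geq0).$$
So $F_n(w)=\sum_{k\geq0}c_{n,k}e^{kw}$ is holomorphic for $\re w<\gamma$. Splitting the sum at $k=2Bn/\gamma$, we find a constant $C'$ with
\begin{equation}\label{Eq:two-sided}
\tfrac12e^{n(x-\kappa)}\leq F_n(x)\leq C'n\,e^{2Bnx/\gamma}\qquad(0\leq x\leq\gamma/2).
\end{equation}
Define $\phi(x)=\limsup_n\frac1n\log F_n(x)$. Each $\log F_n$ is convex on $[0,\gamma/2]$, and hence so is $\phi$. By \eqref{Eq:two-sided}, $x-\kappa\leq\phi(x)\leq 2Bx/\gamma$.

Fix $0<x\leq\gamma/4$ and $w\in D_x$. With $t=\re w/(2x)$, H\"older's inequality gives $|F_n(w)|\leq F_n(0)^{1-t}F_n(2x)^t$. Thus
\begin{equation}\label{Eq:onZ}
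\limsup_{n\to\infty}\frac1n\log|F_n(w)|\leq\frac{\phi(2x)}{2x}\re w.
\end{equation}
Suppose in addition that $w\notin Z$. Then $\delta_e-e^w\mu$ has an inverse $a$ in $\C\delta_e+L^1(G)$. Since $\|e^w\lambda_2(\mu)\|<1$, we have $\lambda_2(a)=\sum_ke^{kw}\lambda_2(\mu)^k$. Therefore $|F_n(w)|=|(a*u)(E_n)|\leq\|a\|$ for all $n$, and the left side of \eqref{Eq:onZ} is at most $0$.

The functions $\frac1n\log|F_n|$ are subharmonic, and they are uniformly bounded above on $D_x$ by \eqref{Eq:two-sided}. The sub-mean value inequality on $D_x$ and Fatou's lemma now give \eqref{Eq:mean}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:IntroArea}]
Kesten's criterion for locally compact groups states that a symmetric density satisfies $\|\lambda_2(\mu)\|=1$ exactly when its support generates an amenable group (see \cite{BC}). So $\|\lambda_2(\mu)\|=e^{-\gamma}<1$.

Choose a compact identity neighbourhood $V$ with $\kappa:=-\log\mu(V)<\gamma/4$. Lemma \ref{L:area} applies to $u=1_V/\nu(V)$ and $E_n=V^{n+1}$. Since $\phi(\gamma/4)>0$, inequality \eqref{Eq:mean} shows that $Z$ has positive area. Hence so does $\Sp(\mu)$.

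Now let $L$ satisfy \eqref{Eq:temperate}. Take a bounded density $u$ with $\int L\,du<\infty$, and put $E_n=\{L\leq Cn\}$. Then $\nu(E_n)\leq e^{Cn}\int e^{-L}d\nu$. If $C$ is large, Markov's inequality gives $(\mu^n*u)(E_n)\geq\frac12$ for all $n$. So Lemma \ref{L:area} applies with $\kappa=0$. In this case $\phi(0)=0$, and by convexity $\phi(x)/x$ decreases to a limit in $[1,\infty)$ as $x\to0^+$. Since $\int_{D_x}\re w\,dA=\pi x^3$, we deduce from \eqref{Eq:mean} that
$$\frac1{\pi x^3}\int_{D_x\setminus Z}\re w\,dA\leq1-\frac{2\phi(x)}{\phi(2x)}\longrightarrow0\qquad(x\to0^+).$$
Taking $x=R/n$ and rescaling, we get $\int_{D_R\setminus nZ}\re w\,dA\to0$ for every $R>0$.

For $0<\varepsilon<1$, the rectangle $Q=[\varepsilon,1/\varepsilon]+i[-\pi,\pi]$ lies in some $D_R$, so $\area(Q\setminus nZ)\to0$. The map $w\mapsto e^{-w}$ sends $nZ$ into $\Sp(\mu^n)$. It sends $Q$ onto the annulus $e^{-1/\varepsilon}\leq|z|\leq e^{-\varepsilon}$, with Jacobian at most $1$. So the part of this annulus outside $\Sp(\mu^n)$ has area tending to $0$. As $\varepsilon$ is arbitrary, $\area\Sp(\mu^n)\to\pi$.

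Finally, a non-amenable group has a non-amenable compactly generated open subgroup. That subgroup is generated by the support of a symmetric density in $C_c(G)$, which gives the last assertion.
\end{proof}

\begin{rem}\label{R:moment}
The moment condition is sharp, by subordination (compare \cite{Dungey}). Let $0<\alpha<1$ and write $\psi(z)=1-(1-z)^\alpha=\sum_{k\geq1}a_kz^k$, so that $a_k>0$, $\sum a_k=1$ and $a_k=O(k^{-1-\alpha})$. If $\mu$ is the simple random walk on a non-abelian free group, then $\psi(\mu)$ is a symmetric density with finite moments of all orders less than $\alpha$.

On the closed unit disc, $|\arg(1-\psi)|\leq\alpha\pi/2$ and $|\psi|<1$ except at $1$. Hence $\Sp(\psi(\mu))$ lies in a region $\{|1-z|\leq C(1-|z|)\}$. This region has area less than $\pi$. It is stable under $z\mapsto z^n$, because $|1-z^n|\leq|1-z|\sum_{k<n}|z|^k$. So it contains $\Sp(\psi(\mu)^n)$ for all $n$.
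\end{rem}

\subsection{Speed and the shape of the spectrum}

The next theorem applies to amenable groups as well, and it does not require symmetry.

\begin{thm}\label{T:speed}
Let $\mu$ be a density, and let $L$ be a length with $L\leq1$ $\mu$-almost everywhere. Suppose the speed $\ell$ is positive. Then the following hold.\\
$(i)$ If $\Sp(\mu)\subseteq\mathcal E_b$, then $\ell\leq b$;\\
$(ii)$ $\displaystyle\int_{-\pi}^{\pi}\dist(e^{i\theta},\Sp(\mu))\,\frac{d\theta}{\theta^2}\leq9\pi\Big(\frac1\ell-1\Big)$;\\
$(iii)$ $\dist(\zeta,\Sp(\mu^n))\to0$ for every $\zeta\in\T$.
\end{thm}

\begin{proof}
Let $\Omega$ be the component of $(\C\cup\{\infty\})\setminus\Sp(\mu)$ containing $\infty$. For $0<a<\ell$, define a holomorphic function on $\Omega$ by
$$F_n(z)=(z\delta_e-\mu)^{-1}(\{L>an\}).$$
For $|z|>1$ it equals $\sum_{k\geq0}z^{-k-1}\,\mathbb P(L(X_k)>an)$. Since $L(X_k)\leq k$, it vanishes at $\infty$ to order greater than $an$. Since $a<\ell$, it satisfies $F_n(x)\geq\frac12x^{-n-1}$ for $x>1$ and large $n$.

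Let $\Omega'\ni\infty$ be a smoothly bounded domain with closure in $\Omega$, and let $g_{\Omega'}$ be its Green function with pole at $\infty$. The function $\log|F_n|+an\,g_{\Omega'}$ is subharmonic on $\Omega'\setminus\{\infty\}$ and bounded above near $\infty$. The resolvent is bounded on $\partial\Omega'$, so the maximum principle bounds this function above independently of $n$. Dividing by $n$ gives $a\,g_{\Omega'}(x)\leq\log x$ for real $x>1$ in $\Omega'$. Let $a\to\ell$ and let $\Omega'$ exhaust $\Omega$. By Harnack's theorem, $\Omega$ has a Green function $g$ with pole at $\infty$, and
\begin{equation}\label{Eq:Green}
\ell\,g(x)\leq\log x\qquad(x>1).
\end{equation}

$(i)$ Comparison with the Green function of the exterior of $\mathcal E_b$ gives
$$g(x)\geq\log\frac{x+\sqrt{x^2-1+b^2}}{1+b}\qquad(x>1).$$
The right side vanishes at $x=1$, where its derivative is $1/b$. So \eqref{Eq:Green} gives $\ell/b\leq1$.

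$(ii)$ The function $v(z)=g(z)-\log|z|$ is non-negative and harmonic on $\{|z|>1\}\cup\{\infty\}$. By \eqref{Eq:Green}, the Poisson formula and Fatou's lemma,
$$\Big(\frac1\ell-1\Big)\log x\geq v(x)\geq\frac1{2\pi}\int_{e^{i\theta}\in\Omega}\frac{x^2-1}{|x-e^{i\theta}|^2}\,g(e^{i\theta})\,d\theta,$$
where $\theta\in[-\pi,\pi]$. Divide by $x-1$ and let $x\to1^+$. As $|1-e^{i\theta}|\leq|\theta|$, we obtain
$$\int_{e^{i\theta}\in\Omega}g(e^{i\theta})\,\frac{d\theta}{\theta^2}\leq\pi\Big(\frac1\ell-1\Big).$$
Put $d(\theta)=\dist(e^{i\theta},\Sp(\mu))\leq2$. If $d(\theta)>0$, the open disc of radius $d(\theta)$ about $e^{i\theta}$ lies in $\Omega$. Harnack's inequality on this disc gives
$$g(e^{i\theta})\geq\tfrac13\,g\big((1+\tfrac12d(\theta))e^{i\theta}\big)\geq\tfrac13\log\big(1+\tfrac12d(\theta)\big)\geq\tfrac19d(\theta),$$
which proves $(ii)$.

$(iii)$ The function $d$ is $1$-Lipschitz. If $d(\theta_0)\geq\varepsilon|\theta_0|$ with $0<\varepsilon<1$, then the integral of $d(\theta)/\theta^2$ over $|\theta-\theta_0|\leq\varepsilon|\theta_0|/2$ is at least $\varepsilon^2/8$. So $(ii)$ forces $d(\theta)=o(|\theta|)$ as $\theta\to0$. Given $\zeta=e^{i\theta}$, we can therefore choose $z_n\in\Sp(\mu)$ with $|z_n-e^{i\theta/n}|=o(1/n)$. Then $z_n^n\to\zeta$.
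\end{proof}

Parts $(i)$ and $(ii)$ of Theorem \ref{T:IntroLiouville} follow. Indeed, a real spectrum lies in every $\mathcal E_b$, so the speed for $L_S$ is zero, and Lemma \ref{L:Liouville} applies to a multiple of $L_S$.

\begin{exm}
The simple random walk on the free group of rank $k\geq2$ has speed $1-1/k$. Its $\ell^1$-spectrum is $\mathcal E_{1-1/k}$ (see \cite{FP}). Thus equality occurs in Theorem \ref{T:speed} $(i)$.
\end{exm}

\subsection{Unbounded steps on Hermitian groups}

The preceding proof relies on the bound $L(X_k)\leq k$. On a Hermitian group we can dispense with it, by attaching a phase to the long steps and using that phase to control their total length.

\begin{thm}\label{T:Hermitian}
Let $\mu$ be a symmetric density on a Hermitian locally compact group $G$. Then $\mu$ has speed zero for every length $L$ with $\int L\,d\mu<\infty$.
\end{thm}

\begin{proof}
Replacing $L$ by $\lceil L\rceil$, we may assume that its finite values are integers. Put $m=\int L\,d\mu$ and suppose that $\ell>0$. Let $M$ be so large that $J=L1_{\{L>M\}}$ satisfies $\int J\,d\mu<\ell/8$. Set
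$$\tau=\mu(\{L>M\}),\qquad\mu_t=e^{itJ}\mu\quad(-\pi\leq t\leq\pi).$$
Then $t\mapsto\mu_t$ is norm continuous and $\|\mu_t-\mu\|_1\leq2\tau$.

Since $G$ is Hermitian, elements of $L^1(G)$ have the same non-zero spectrum in $L^1(G)$ and in $C^*(G)$ (see \cite[Lemma 2.7]{SW}). As $\mu$ is self-adjoint, $\Sp(\mu_t)$ lies within distance $2\tau$ of $[-1,1]$. So the elements $\exp(z(\mu_t-\delta_e))$ with $z\in D_1$ and $|t|\leq\pi$ have spectral radius at most $e^{4\tau}$. Fix $\varepsilon>0$. These elements form a compact set, and each of them has a neighbourhood on which $\|a^k\|<e^{(4\tau+\varepsilon)k}$ for one fixed $k$. Hence there is $C\geq1$ with
\begin{equation}\label{Eq:semigroup}
\|\exp(nz(\mu_t-\delta_e))\|\leq Ce^{(4\tau+\varepsilon)n}\qquad(n\geq1,\ z\in D_1,\ |t|\leq\pi).
\end{equation}

Consider the entire function
$$F_n(z)=\sum_{0\leq j\leq\ell n/4}\frac1{2\pi}\int_{-\pi}^{\pi}e^{-ijt}\,\big[\exp(nz(\mu_t-\delta_e))\big](\{L>\ell n/2\})\,dt.$$
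By \eqref{Eq:semigroup}, $|F_n|\leq C(\ell n+1)e^{(4\tau+\varepsilon)n}$ on $D_1$. Expanding the exponential, we find
$$F_n(z)=e^{-nz}\sum_{k\geq0}\frac{(nz)^k}{k!}\,p_{n,k},\qquad p_{n,k}=\mathbb P\Big(L(X_k)>\frac{\ell n}2,\ \sum_{i=1}^kJ(s_i)\leq\frac{\ell n}4\Big).$$
By Kingman's theorem and the law of large numbers, $p_{n,k}\to1$ uniformly for $|k-n|\leq n/10$. Thus $F_n(1)\to1$.

On the other hand, the event defining $p_{n,k}$ implies $\sum_{i\leq k}(L-J)(s_i)>\ell n/4$. Almost everywhere $0\leq L-J\leq M$, and $e^y\leq1+2y$ on $[0,1]$. So Markov's inequality gives
$$p_{n,k}\leq e^{-\ell n/(4M)}(1+2m/M)^k.$$
Consequently, for $x$ in the interval $I=[0,\ell/(16m)]$,
$$0\leq F_n(x)\leq\exp\Big(-\frac{\ell n}{4M}+\frac{2mnx}M\Big)\leq e^{-\ell n/(8M)}.$$

Let $\omega>0$ be the harmonic measure of $I$, seen from $1$, in the slit disc $\{|z-1|<1\}\setminus I$. It does not depend on $M$. The two-constants theorem gives
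$$\log F_n(1)\leq-\frac{\omega\ell n}{8M}+(4\tau+\varepsilon)n+\log\big(C(\ell n+1)\big).$$
Divide by $n$, and let $n\to\infty$ and then $\varepsilon\to0$. We obtain $M\mu(\{L>M\})\geq\omega\ell/32$ for all large $M$. This contradicts $\int L\,d\mu<\infty$.
\end{proof}

Together with Lemma \ref{L:Liouville}, this proves Theorem \ref{T:IntroLiouville} $(iii)$. We do not know whether the word ``temperate'' can be deleted from that statement for every locally compact group.

\section{Quasi-Hermitian algebras associated to totally disconnected groups}\label{S:td}

Let $1\leq p<2$ and $1/p+1/q=1$. The Banach $*$-algebra $\pf_p^*(G)$ is the completion of $L^1(G)$ for the norm $\max\{\|\lambda_p(f)\|,\|\lambda_q(f)\|\}$. We call $G$ \emph{$p$-quasi-Hermitian} if every self-adjoint element of $C_c(G)$ has real spectrum in $\pf_p^*(G)$. For such a group,
\begin{equation}\label{Eq:SW}
\lim_{n\to\infty}\|\lambda_{p'}(f)^n\|^{1/n}\leq\|\lambda_2(f)\|\qquad(f\in C_c(G),\ p<p'<2).
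\end{equation}
Indeed, by \cite[Theorem 3.4 and Proposition 4.5]{SW}, self-adjoint elements of $C_c(G)$ have the same spectral radius in $\pf_{p'}^*(G)$ and in $C_r^*(G)$. The Barnes--Hulanicki theorem \cite[Theorem 2.3]{SW} extends this to all of $C_c(G)$.

Fix a compact open subgroup $U$ with $\nu(U)=1$. The next lemma is a version of \cite[Lemma 4.13]{SW} for several sets. Its point is that $\sqrt N$ appears where the triangle inequality would give $N$.

\begin{lem}\label{L:RS}
There is an absolute constant $K$ with the following property. Let $G$ be $p$-quasi-Hermitian, and let $T$ be the disjoint union of non-empty compact $U$-bi-invariant sets $E_1,\dots,E_N$. Then
$$\nu_T^{1/p}\leq K\sqrt N\,\max_i\|\lambda_2(1_{E_i})\|.$$
\end{lem}

\begin{proof}
Let $w=(w_{ij})$ be an $N\times N$ matrix with independent entries, each uniformly distributed on $\T$. We use two standard facts. First, the operator norm satisfies $\E\|w\|\leq K\sqrt N$ (see \cite[Theorem 4.4.5]{Versh}). Second, $\E\log|P(w)|\geq0$ for every non-zero polynomial $P$ with integer coefficients. This bound for the Mahler measure follows from Jensen's formula by induction on the number of variables.

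For $k\geq2$, define
$$f_w=\sum_{i_1,\dots,i_k}w_{i_1i_2}w_{i_2i_3}\cdots w_{i_{k-1}i_k}\,1_{E_{i_1}}*\cdots*1_{E_{i_k}}\in C_c(G).$$
Put $a=\max_i\|\lambda_2(1_{E_i})\|$. Let $\Lambda$ be the diagonal operator on $L^2(G)^N$ with entries $\lambda_2(1_{E_i})$, and let $\iota\xi=(\xi,\dots,\xi)$. Then $\lambda_2(f_w)=\iota^*\Lambda(w\Lambda)^{k-1}\iota$, so
\begin{equation}\label{Eq:upper}
\|\lambda_2(f_w)\|\leq Na^k\|w\|^{k-1}.
\end{equation}

If $F$ is $U$-bi-invariant, then $(1_{E_i}*F)(x)=\sum_{yU\subseteq E_i}F(y^{-1}x)$. So $f_w^n(x)$ is a polynomial in $w$ with integer coefficients. For $x\in T^{kn}$ this polynomial is non-zero, since it is positive when all $w_{ij}=1$. Let $p<p'<2$. Concavity of the logarithm gives
$$\log\|f_w^n\|_{p'}\geq\frac1{p'}\log\nu(T^{kn})+\frac1{\nu(T^{kn})}\int_{T^{kn}}\log|f_w^n|\,d\nu,$$
and the last term has non-negative expectation. Moreover $\|\lambda_{p'}(f_w)^n\|\geq\|f_w^n*1_U\|_{p'}=\|f_w^n\|_{p'}$. Therefore
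$$\E\,\frac1n\log\|\lambda_{p'}(f_w)^n\|\geq\frac1{p'n}\log\nu(T^{kn}).$$
The integrands are bounded above by $k\log\nu(T)$. Letting $n\to\infty$ and using Fatou's lemma, \eqref{Eq:SW} and \eqref{Eq:upper}, we get
$$\frac k{p'}\log\nu_T\leq\E\log\|\lambda_2(f_w)\|\leq\log N+k\log a+(k-1)\log(K\sqrt N).$$
Divide by $k$, and let $k\to\infty$ and $p'\to p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:IntroGrowth}]
Put $m_n=\max_{s\in S^n}\nu(UsU)$. Group the double cosets in $S^n$ into sets $E_1,\dots,E_N$ of measure at most $2m_n$, of which at most one has measure less than $m_n$. Then $N\leq2\nu(S^n)/m_n$ and $\|\lambda_2(1_{E_i})\|\leq2m_n$. Lemma \ref{L:RS} with $T=S^n$ gives
$$\nu_S^{n/p}\leq2K\sqrt{2\,m_n\,\nu(S^n)}.$$
Taking $n$th roots and letting $n\to\infty$, we obtain $\nu_S^{2/p}\leq\sigma_S\nu_S$.
\end{proof}

Groups of subexponential growth are quasi-Hermitian (see \cite[Proposition 4.1]{SW}), and hence $p$-quasi-Hermitian. So we have the following characterization.

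\begin{cor}\label{C:subexp}
Let $1\leq p<2$. Suppose that $\sigma_S=1$ for every non-empty compact set $S=USU$, as happens when $U$ is normal. Then $G$ is $p$-quasi-Hermitian if and only if it has subexponential growth.
\end{cor}

\begin{exm}
Let $U=\{\pm1\}^{\Z}$ act coordinatewise on $A=\bigoplus_{\Z}\Z/3\Z$, and let $G=(A\rtimes U)\rtimes\langle t\rangle$, where $t$ is the shift. This solvable group has no compact open normal subgroup. Put $S=A_0Ut$, where $A_0$ is the summand at $0$. Then $\nu(S^n)=3^n$, while the largest double coset in $S^n$ has measure $2^n$. So $G$ is not quasi-Hermitian.
\end{exm}

We finish with the conjecture of Samei and Wiersma, for which we need two permanence properties.

\begin{lem}\label{L:permanence}
Let $1<p<2$, and let $G$ be any $p$-quasi-Hermitian locally compact group. Then its open subgroups, and its quotients by amenable closed normal subgroups, are $p$-quasi-Hermitian.
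\end{lem}

\begin{proof}
If $H$ is open, decomposing $G$ into cosets shows that $\pf_p^*(H)$ is a closed subalgebra of $\pf_p^*(G)$. So the spectrum in $\pf_p^*(H)$ of a self-adjoint $f\in C_c(H)$ has real boundary, and is therefore real.

Let $N$ be amenable, closed and normal. The push-forward $f\mapsto\dot f$ is a $*$-homomorphism of $C_c(G)$ onto $C_c(G/N)$. It suffices to show that $\|\lambda_p(\dot f)\|\leq\|\lambda_p(f)\|$, and likewise for $q$. This is a standard transference argument. Given $\varphi,\psi\in C_c(G/N)$, choose $0\leq\beta\in C_c(G)$ such that $\beta_x(y):=\beta(xy)$ is a density on $N$ whenever $xN\in\supp\varphi\cup\supp\psi$. For a density $\alpha\in C_c(N)$, put $k(x)=\int_N\beta(xy)\alpha(y^{-1})\,dy$, so that $k_x=\beta_x*\alpha$. By Weil's formula, $\|\varphi k^{1/p}\|_p=\|\varphi\|_p$ and $\|\psi k^{1/q}\|_q=\|\psi\|_q$.

As $\alpha$ runs through a Reiter net, $\|k_x-\alpha\|_1\to0$ uniformly on compact sets of such $x$. So $\int_Nk_{s^{-1}x}^{1/p}k_x^{1/q}\to1$ uniformly for $s\in\supp f$, $xN\in\supp\psi$ and $s^{-1}xN\in\supp\varphi$. It follows that
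$$\langle f*(\varphi k^{1/p}),\psi k^{1/q}\rangle\longrightarrow\langle\dot f*\varphi,\psi\rangle.$$
This proves the inequality for $p$, and the same argument applies to $q$.
\end{proof}

Wesolek's \emph{elementary groups} \cite{Wes} form the smallest class of second countable totally disconnected locally compact groups that contains the profinite and discrete ones, and is closed under extensions, closed subgroups, quotients and countable increasing unions of open subgroups. Write $\Res(O)$ for the intersection of the open normal subgroups of a group $O$. Elementary groups have an ordinal rank $\xi$ with the following properties (see \cite[Section 3]{RW}).
\begin{itemize}
\item The rank does not increase on passing to closed subgroups.
\item If $O$ is non-trivial and compactly generated, then $\xi(\Res(O))<\xi(O)$.
\item A non-trivial closed cocompact normal subgroup has the same rank as the whole group.
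\end{itemize}

\begin{thm}\label{T:elementary}
Let $G$ be a second countable locally compact group whose component group $G/G^\circ$ is elementary. If $G$ is $p$-quasi-Hermitian for some $1<p<2$, then $G$ is amenable.
\end{thm}

\begin{proof}
We use Lemma \ref{L:permanence} throughout. Suppose first that $G$ is totally disconnected, and argue by induction on $\xi(G)$. It suffices to show that each non-trivial compactly generated open subgroup $O$ is amenable. Put $R=\Res(O)$, and let $U\leq O$ be compact and open. If $R$ is non-trivial, then $RU$ is open and $\xi(RU)=\xi(R)<\xi(G)$, so $RU$ is amenable by induction. Thus $R$ is amenable in all cases, and $O/R$ is $p$-quasi-Hermitian. Being compactly generated and residually discrete, $O/R$ has a compact open normal subgroup \cite[Corollary 4.1]{CM}. By Corollary \ref{C:subexp}, it has subexponential growth. Hence $O$ is amenable.

In general, the quotient of $G$ by its amenable radical has an open subgroup of finite index of the form $H\times D$. Here $H$ is a connected centre-free semisimple Lie group without compact factors, and $D$ is totally disconnected \cite[Theorem 3.3.3]{BM}. If $U\leq D$ is compact and open, then $H=(H\times U)/U$ is $p$-quasi-Hermitian. Now $H$ is a Kunze--Stein group \cite{Cowling}, and $p$-quasi-Hermitian Kunze--Stein groups are amenable \cite[Theorem 4.15]{SW}. So $H$ is trivial. Then $D$ is $p$-quasi-Hermitian, and it is elementary because it is an open subgroup of a quotient of $G/G^\circ$. By the first part $D$ is amenable, and therefore so is $G$.
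\end{proof}

The second paragraph of this proof also reduces the general conjecture to totally disconnected groups. Our argument leaves the non-elementary ones open.

\begin{thebibliography}{99}

\bibitem{BC} C. Berg and J. P. R. Christensen, \emph{On the relation between amenability of locally compact groups and the norms of convolution operators}, Math. Ann. \textbf{208} (1974), 149--153.

\bibitem{BM} M. Burger and N. Monod, \emph{Continuous bounded cohomology and applications to rigidity theory}, Geom. Funct. Anal. \textbf{12} (2002), 219--280.

\bibitem{CM} P.-E. Caprace and N. Monod, \emph{Decomposing locally compact groups into simple pieces}, Math. Proc. Cambridge Philos. Soc. \textbf{150} (2011), 97--128.

\bibitem{Carne} T. K. Carne, \emph{A transmutation formula for Markov chains}, Bull. Sci. Math. (2) \textbf{109} (1985), 399--405.

\bibitem{Carter} M. Carter, \emph{The affine group of a local field is Hermitian}, arXiv:2504.06893.

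\bibitem{Cowling} M. Cowling, \emph{The Kunze--Stein phenomenon}, Ann. of Math. (2) \textbf{107} (1978), 209--234.

\bibitem{Der} Y. Derriennic, \emph{Entropie, th\'eor\`emes limite et marches al\'eatoires}, Probability measures on groups VIII, Lecture Notes in Math. 1210, Springer, 1986, 241--284.

\bibitem{Dungey} N. Dungey, \emph{Subordinated discrete semigroups of operators}, Trans. Amer. Math. Soc. \textbf{363} (2011), 1721--1741.

\bibitem{FP} A. Fig\`a-Talamanca and M. A. Picardello, \emph{Harmonic analysis on free groups}, Marcel Dekker, 1983.

\bibitem{FHTV} J. Frisch, Y. Hartman, O. Tamuz and P. Vahidi Ferdowsi, \emph{Choquet--Deny groups and the infinite conjugacy class property}, Ann. of Math. (2) \textbf{190} (2019), 307--320.

\bibitem{KV} V. A. Kaimanovich and A. M. Vershik, \emph{Random walks on discrete groups: boundary and entropy}, Ann. Probab. \textbf{11} (1983), 457--490.

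\bibitem{Omland} T. Omland, \emph{Discrete hermitian groups are FC-hypercentral}, arXiv:2610.40226.

\bibitem{Palma} R. Palma, \emph{On the growth of Hermitian groups}, Groups Geom. Dyn. \textbf{9} (2015), 29--53.

\bibitem{Ransford} T. Ransford, \emph{Potential theory in the complex plane}, Cambridge University Press, 1995.

\bibitem{RW} C. D. Reid and P. R. Wesolek, \emph{Dense normal subgroups and chief factors in locally compact groups}, arXiv:1601.07317.

\bibitem{SW} E. Samei and M. Wiersma, \emph{Quasi-Hermitian locally compact groups are amenable}, Adv. Math. \textbf{359} (2020), 106897. Numbering follows arXiv:1805.07908.

\bibitem{Versh} R. Vershynin, \emph{High-dimensional probability}, Cambridge University Press, 2018.

\bibitem{Wes} P. Wesolek, \emph{Elementary totally disconnected locally compact groups}, Proc. Lond. Math. Soc. (3) \textbf{110} (2015), 1387--1434.

\end{thebibliography}

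\end{document}
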